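\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=.95in,vmargin=.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\sort}{sort}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ct}[1]{\langle #1\rangle}
\newcommand{\Tb}{\overline T}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathcal R}
\begin{document}

\title{Involutions exchanging area and dinv on labelled paths,\\ trapezoids and nests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Area and dinv are exchanged by an involution on the labelled lattice paths under any line, and more generally on labelled nests of paths. This covers rational Dyck paths and classical and rational parking functions. The construction also proves symmetries conjectured by Armstrong, Loehr and Warrington and by Xin and Zhang.
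\end{abstract}

\section{Introduction}

\begin{definition}\label{def:line}
Fix a real $s\ge0$ and an irrational $p>0$, and call $s-px-y$ the \emph{depth} of the point $(x,y)$. A \emph{path under the line} $px+y=s$ goes from $(0,\fl s)$ to $(\fl{s/p},0)$ by unit south and east steps through points of nonnegative depth. The depth of a south step is that of its upper end. A \emph{labelled path} carries the labels $1,\dots,\fl s$ on its south steps, increasing down each vertical run. Following~\cite{Line}, its area is the number of unit squares between it and the highest path, and
\begin{align*}
\dinv={}&\#\{\text{pairs of an east step and a later south step met by one line of slope }{-p}\}\\
&-\#\{\text{pairs of south steps less than $1$ apart in depth, the deeper having the smaller label}\}.
\end{align*}
Its \emph{descent set} consists of those $k$ for which the step labelled $k$ is deeper than the step labelled $k+1$.
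\end{definition}

\begin{theorem}\label{th:line}
The labelled paths under any such line admit an involution that exchanges $\area$ and $\dinv$ and preserves the descent set.
\end{theorem}

Each path has exactly one labelling without descents, so unlabelled paths are included. Lines close to the diagonal of a rectangle give rational Dyck paths and rational parking functions~\cite{Line}, and $s=n$ with $p$ slightly below $1$ gives ordinary parking functions. In this last case the empty descent set recovers the theorem of Hawkes~\cite{Hawkes} on Dyck paths. The descent set $\{1,\dots,m\}$ gives the Dyck paths with $m$ zero valleys, treated by Baek, Hwang, La and Yang~\cite{BHLY}. For other slopes, combinatorial proofs were known in special cases such as~\cite{KL,PL}.

\begin{definition}
Fix integers $m,n\ge0$ and an irrational $\kappa>0$, and call $y-\kappa x$ the \emph{level} of $(x,y)$. A \emph{trapezoidal path} (cf.~\cite{Trap}) goes from $(0,0)$ to $(m,n)$ by unit north and east steps through points of nonnegative level. Among the pairs consisting of an east step and a north step, let $A$ count those in which the east step comes first, and let $B$ count those in which the east step ends at the higher level.
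\end{definition}

\begin{theorem}\label{th:trap}
For all $m,n,\kappa$ the trapezoidal paths admit an involution that exchanges $A$ and $B$.
\end{theorem}

The sweep map lists the steps by decreasing level of their endpoints, so $B$ is the value of $A$ on the swept path. A rational slope, with ties broken from right to left, is obtained by decreasing $\kappa$ slightly. Joint symmetry for the sweep map, with the endpoint arbitrarily far from the line, was conjectured by Armstrong, Loehr and Warrington~\cite[\S6]{ALW}.

\begin{definition}
A \emph{$\vec k$-Dyck path} consists of positive integers $k_1,\dots,k_n$ and nonnegative integers $r_1,\dots,r_{n+1}$ with $r_1=r_{n+1}=0$ and $r_{i+1}\le r_i+k_i$. When the $k_i$ differ by at most one, the statistics of~\cite{XZ} are $\area=\sum r_i$ and
\[
\dinv=\#\{(i,j,c):i<j,\ r_{i+1}<c\le r_i+k_i,\ r_j\le c\le r_j+k_j\}+\#\{i<j:r_i=r_j,\ k_i<k_j\}.
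\]
\end{definition}

\begin{theorem}\label{th:k}
Fix $a\ge1$ and $0\le m\le n$. The $\vec k$-Dyck paths in which $m$ of the $k_i$ equal $a+1$ and the rest equal $a$ admit an involution that exchanges $\area$ and $\dinv$.
\end{theorem}

This symmetry was conjectured by Xin and Zhang~\cite{XZ}; see~\cite{XZ2,Beck} for cases with few steps. Theorems~\ref{th:line} and~\ref{th:trap} are both instances of the next result. It concerns the dens and nests of~\cite{Dens}, which also include the nested paths of the Loehr--Warrington formula. We describe them in terms of particles.

\begin{definition}\label{def:den}
A \emph{den} consists of an irrational $p$, nonnegative integers $g_1,\dots,g_l$ and reals $\phi_0,\dots,\phi_l$ such that each $b_i=p+\phi_{i-1}-\phi_i$ is an integer and
\begin{equation}\label{eq:den}
\phi_j-g_j<\phi_i-g_i+1,\qquad \phi_{i-1}-g_i<\phi_{j-1}-g_j+1\qquad(1\le i<j\le l).
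\end{equation}
Put $g_0=g_{l+1}=0$. Let $\lambda=(\lambda^0,\dots,\lambda^l)$ be a list of partitions in which $\lambda^i$ has at most $\min(g_i,g_{i+1})$ parts, and set
\[
U_i(\lambda)=\{\phi_i-k+\lambda^i_k:1\le k\le g_i\},\qquad
V_i(\lambda)=\{p+\phi_{i-1}-k+\lambda^{i-1}_k:1\le k\le g_i\}.
\]
Picture $l$ columns, with particles in column $i$ at the depths in $U_i(\lambda)$. A \emph{move} takes a particle from its depth $c$ to the vacant depth $c+1$ in the same column. A \emph{labelled nest} is a list $\lambda$ together with a sequence of moves leading from $U(\lambda)$ to $V(\lambda)$; there are necessarily $N=\sum b_ig_i$ moves. Its area is $|\lambda|=\sum|\lambda^i|$. The dinv of a sequence of moves is the number of times a moving particle passes the current depth of a particle in a column of larger index. Its descent set consists of those $k$ for which move $k$ starts deeper than move $k+1$.
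\end{definition}

\begin{theorem}\label{th:den}
The labelled nests in any den admit an involution that exchanges $\area$ and $\dinv$ and preserves the descent set.
\end{theorem}

As equalities of polynomials, Theorems~\ref{th:line} and~\ref{th:den} follow from~\cite{Line,Dens}, and the new content is the involution. To our knowledge Theorems~\ref{th:trap} and~\ref{th:k} are new even as equalities. Our maps, like those of~\cite{Hawkes,BHLY}, make repeated use of the involution principle. We do not obtain a direct rule, even for Dyck paths, and we claim no bound on the running time.

\section{Proof}

\begin{definition}
A \emph{signed set} is a set of \emph{terms}, each having a sign and a weight. Weights are Laurent monomials in $q,t$ and further variables, and only finitely many terms may lie below any given total degree in $q,t$. We name signed sets by unsimplified expressions: a sum is a disjoint union, a product is a Cartesian product, $0$ is empty, and $1/(1-u)$ stands for $\sum_{k\ge0}u^k$. As in~\cite{Hawkes}, a \emph{signed matching} $X\simeq Y$ is a weight-preserving bijection $X^+\sqcup Y^-\to X^-\sqcup Y^+$. A signed set is \emph{symmetric} in two variables if it comes with a sign-preserving involution that exchanges their exponents.
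\end{definition}

Matchings $X\simeq Y$ and $Y\simeq Z$ compose by the involution principle~\cite{GM}: apply them alternately until a term outside $Y$ is reached. Matchings can also be added, or multiplied by a signed set, and they survive the operations below, each of which replaces a term by a finite signed set determined by its weight. Every matching in this paper is built by these rules from rearrangements of terms and cancellations of a term against a visible copy of opposite sign. One example is the telescoping $(1-u)/(1-u)\simeq1$, which lets us remove a common factor such as $1+q$. Two sets are never matched merely because they are known to be equinumerous. Where a choice arises we take the leftmost. We write $[P]$ for $1$ or $0$ according as $P$ is true or false.

\begin{definition}
Take variables $z_1,\dots,z_n$, and abbreviate $x=z_i$ and $y=z_{i+1}$. The operators $T_i$ and $\Tb_i$ leave all other variables alone and act on terms by
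\[
T_i(x^ay^b)=x^by^a+(1-q)\sum_{c=b+1}^{a}x^cy^{a+b-c},\qquad
\Tb_i(x^ay^b)=x^by^a+(1-q)\sum_{c=b+1}^{a-1}x^cy^{a+b-c},
\]
where $\sum_{c=j}^{k}$ means $-\sum_{c=k+1}^{j-1}$ when $k<j$. Let $s_i$ exchange positions $i$ and $i+1$. Put
\[
\Omega=\prod_{j<k}\frac{1-z_j/z_k}{1-qz_j/z_k},
\]
and let $\ct f$ be the set of terms of $f\Omega$ in which every $z_j$ has exponent $0$. \emph{Reflection} is the substitution $z_j\mapsto1/z_{n+1-j}$. It fixes $\Omega$ and turns $T_i,\Tb_i$ into $T_{n-i},\Tb_{n-i}$.
\end{definition}

\begin{claim}\label{cl:T}
There are the following matchings, those between operators holding on every monomial.
\begin{enumerate}
\item[(a)] $\Tb_i\simeq T_i+q-1$, $\ T_iy\simeq x\Tb_i$, $\ \Tb_ix\simeq yT_i$, and $T_if\simeq fT_i$ when $f$ is symmetric in $x,y$.
\item[(b)] $T_i\Tb_i\simeq\Tb_iT_i\simeq q$.
\item[(c)] Let $\alpha,\beta,\gamma\in\{0,q-1\}$, excluding the cases $\alpha=\gamma\ne\beta$. Then
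\[
\Delta_{\alpha\beta\gamma}:=(T_i+\alpha)(T_{i+1}+\beta)(T_i+\gamma)-(T_{i+1}+\gamma)(T_i+\beta)(T_{i+1}+\alpha)\simeq0.
\]
\item[(d)] $\ct{g\,T_if}\simeq\ct{f\,T_ig}$, and hence the same for $\Tb_i$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The first matching separates the summand $c=a$. The next two are bijections of terms, as is the commutation of $T_i$ and $\Tb_i$ with $xy$. For the last it therefore suffices to take $f=x^k+y^k$. On $x^ay^b$ the two sides sum $x^cy^{a+b+k-c}$ over the ranges $\sum_{b+1}^{a+k}+\sum_{b+k+1}^{a}$ and $\sum_{b+1}^{a}+\sum_{b+k+1}^{a+k}$. Transfer the range $a<c\le a+k$ from one sum to the other.

(b) By (a), $T_i\Tb_i\simeq\Tb_iT_i$ and $T_i\Tb_ix\simeq T_iyT_i\simeq x\Tb_iT_i$. So $T_i\Tb_i$ commutes with $x$ and with $xy$. This reduces us to the monomial $1$, where $T_i1=1$ and $\Tb_i1\simeq q$.

(c) Write $e=q-1$ and $z=z_{i+2}$. Expanding, and using $T_j^2\simeq q-eT_j$, gives
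\[
\Delta_{\alpha\beta\gamma}\simeq\Delta_{000}+(\alpha\beta+\beta\gamma-\alpha\gamma-e\beta)(T_i-T_{i+1}).
\]
The coefficient cancels in each of the six allowed cases, so all six operators are matched with $\Delta=\Delta_{000}$. By (a), $\Delta_{000}\,z\simeq x\,\Delta_{ee0}$ and $\Delta_{eee}\,x\simeq z\,\Delta_{e00}$. Thus $\Delta z\simeq x\Delta$ and $\Delta x\simeq z\Delta$, while $\Delta$ commutes with $xyz$. This reduces us to $\Delta1=1-1$.

(d) Let $u=x/y$, and let $\Omega'$ be $\Omega$ without its factor for the pair $(i,i+1)$. Then $\Omega'$ is symmetric in $x,y$. Telescoping the sum in $T_i$ gives $(1-u)T_if\simeq(1-qu)s_if-(1-q)uf$. So $\ct{g\,T_if}$ is matched with the terms free of $z_1,\dots,z_n$ in
\[
g\,(s_if)\,\Omega'-\frac{(1-q)u}{1-qu}\,fg\,\Omega'.
\]
Exchanging $x$ and $y$ in the first part interchanges the roles of $f$ and $g$.
\end{proof}

\begin{definition}
A \emph{word} is a list $h=h_1\cdots h_n$ of reals, no two of which differ by an integer. It has an \emph{ascent} at $i$ if $h_i<h_{i+1}$. Let $T_i^h$ be $T_i$ if the fractional part of $h_i$ is smaller than that of $h_{i+1}$, and $\Tb_i$ otherwise. Define
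\[
E_h=z^{\fl h}=\prod z_j^{\fl{h_j}}\quad\text{if $h$ is decreasing},\qquad
E_h=T_i^hE_{s_ih}\quad\text{if $i$ is the first ascent of $h$}.
\]
Let $E^*_h$ be the reflection of $E_{h_n\cdots h_1}$. Inductions on $h$ are on the number of pairs $i<j$ with $h_i<h_j$.
\end{definition}

\begin{claim}\label{cl:E}
Let $h$ be a word.
\begin{enumerate}
\item[(a)] For every $i$, $\ T_i^hE_{s_ih}\simeq q^{[h_i>h_{i+1}]}E_h$ and $T_i^hE^*_h\simeq q^{[h_i>h_{i+1}]}E^*_{s_ih}$.
\item[(b)] For real $c$, put $\eta=\fl{h+c}-\fl h$. Then $E_{h+c}\simeq z^\eta E_h$ and $E^*_{h+c}\simeq z^{-\eta}E^*_h$, by bijections of terms.
\item[(c)] If $h_j<h_i+1$ for all $i<j$, then $E_h\simeq z^{\fl h}$.
\end{enumerate}
\end{claim}

\begin{proof}
The statements about $E^*$ are reflections of those about $E$. For the latter we use induction on $h$.

(a) Let $i$ be an ascent, and suppose that the first ascent is $j<i$. If $j<i-1$, apply the induction hypothesis and commute the two operators. If $j=i-1$, the three entries in positions $j,j+1,j+2$ increase. The two ways of reversing them give the two products in Claim~\ref{cl:T}(c), and the excluded cases do not occur because fractional parts are totally ordered. If $i$ is not an ascent, apply this to $s_ih$ and use Claim~\ref{cl:T}(b).

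(b) We need $T_i^{h+c}z^{s_i\eta}\simeq z^\eta T_i^h$. If $\eta_i=\eta_{i+1}$, the two operators agree and commute with $z^\eta$. Otherwise the entry with the larger fractional part has $\eta$ larger by one, and adding $c$ reverses the order of the two fractional parts. The relation is then $\Tb_ix\simeq yT_i$ or $T_iy\simeq x\Tb_i$.

(c) Undoing an ascent preserves the hypothesis. If the two entries have equal floors, use $T_i(x^ay^a)=x^ay^a$. Otherwise $T_i^h=\Tb_i$, and we use $\Tb_i(x^{a+1}y^a)=x^ay^{a+1}$.
\end{proof}

\begin{claim}[Deletion]\label{cl:del}
Suppose $h_k-c\in\N=\{0,1,\dots\}$ and $h_i>c$ for all $i<k$. Then $z_k$ has exponent at least $\fl c$ in every term of $E_h$. If $h_k>c$, equality never holds. If $h_k=c$, the terms with equality are matched with $z_k^{\fl c}E_{h\setminus k}$, where the word and the list of variables both omit position $k$.
\end{claim}

\begin{proof}
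For any word and any $k$, the exponents of $z_1,\dots,z_k$ in $E_h$ are at least $\min_{i\le k}\fl{h_i}$. This follows by induction on $h$, because $T_i$ and $\Tb_i$ only produce exponents between the two they are given. When the first ascent is $k$, use the bound for $k+1$.

By Claim~\ref{cl:E}(b) we may take $c=0$, and the first assertion follows. If $h_k>0$, then $E_h$ is $z_kE_{h-\eta}$ term by term for small $\eta>0$, which gives the second. Let $h_k=0$. The last assertion is clear for decreasing $h$, so take an ascent $i$; it is not $k-1$. If $i\ne k$, then $T_i^h$ does not involve $z_k$ and we apply induction. If $i=k$, then $E_h\simeq T_kE_{s_kh}$, and $s_kh$ satisfies the hypothesis at position $k+1$. For $a,b\ge0$, the only term of $T_k(x^ay^b)$ that can be free of $x$ is $x^by^a$. So the terms of $T_kE_{s_kh}$ free of $z_k$ are the terms of $E_{s_kh}$ free of $z_{k+1}$, with $z_k$ renamed $z_{k+1}$. Induction applies again.
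\end{proof}

\begin{claim}\label{cl:pieri}
Let $e_k$ be the elementary symmetric polynomial in $z_1,\dots,z_n$, and let $1_I$ be the indicator vector of a set $I$. Then
\[
e_kE_h\simeq\sum_{|I|=k}q^{d(h,I)}E_{h+1_I},\qquad
d(h,I)=\#\{i<j:i\in I,\ j\notin I,\ h_i<h_j<h_i+1\}.
\]
\end{claim}

\begin{proof}
For decreasing $h$ this is Claim~\ref{cl:E}(c) applied to each $h+1_I$. Otherwise take an ascent $i$, commute $e_k$ past $T_i^h$, and apply induction to $s_ih$. We have $T_i^h=T_i^{h+1_I}$, so by Claim~\ref{cl:E}(a) the summand indexed by $s_iI$ becomes $E_{h+1_I}$ and gains a factor $q$ exactly when $h+1_I$ has no ascent at $i$. This happens exactly when the pair $(i,i+1)$ contributes to $d(h,I)$.
\end{proof}

\begin{claim}\label{cl:orth}
If $u,v$ are words with $u-v\in\mathbb Z^n$, then $\ct{E_uE_v^*}\simeq[u=v]$.
\end{claim}

\begin{proof}
Since $T_i^u=T_i^v$, Claims~\ref{cl:T}(d) and~\ref{cl:E}(a) give
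\[
q^{[u_i>u_{i+1}]}\ct{E_uE^*_v}\simeq q^{[v_i>v_{i+1}]}\ct{E_{s_iu}E^*_{s_iv}}.
\]
The powers of $q$ agree when $u=v$, so we may permute $u$ and $v$ simultaneously. Reflection exchanges the roles of $u$ and $v$. Hence we may assume that $v_1$ is a smallest entry of the two words together. Then $E^*_v$ is $z_1^{-\fl{v_1}}E^*_{v\setminus1}$ by definition, and $\Omega$ contains no negative power of $z_1$. Apply Claim~\ref{cl:del} to $u$ with $k=1$ and $c=v_1$. It shows that $\ct{E_uE_v^*}$ is empty if $u_1>v_1$, and is matched with $\ct{E_{u\setminus1}E^*_{v\setminus1}}$ if $u_1=v_1$. Now use induction on $n$.
\end{proof}

\begin{claim}\label{cl:cauchy}
Put $\rho(u)=1+(1-q)\sum_{k\ge1}u^k\simeq(1-qu)/(1-u)$. For any word $\theta$ with entries in $[0,1)$, and two lists of variables $x_1,\dots,x_n$ and $w_1,\dots,w_n$,
\[
\sum_{a\in\N^n}t^{|a|}E_{\theta+a}(x)E^*_{\theta+a}(w)\simeq
K_n:=\prod_j\frac1{1-tx_j/w_j}\prod_{j<k}\rho(tx_j/w_k).
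\]
\end{claim}

\begin{proof}
Use induction on $n$, and then on the degree in $t$, for all $\theta$ at once. By Claim~\ref{cl:E}(b) we may assume that some $\theta_i=0$. For small $\eta>0$ the word $\theta+1_i-\eta$ again has entries in $[0,1)$. So, by Claim~\ref{cl:E}(b) and induction, the summands with $a_i>0$ are matched with $(tx_i/w_i)K_n$. It remains to match the summands with $a_i=0$ with the product $K_n$ deprived of its factor $1/(1-tx_i/w_i)$.

In these summands the $i$th entry is smallest, both in size and in fractional part. Moving it to one end by Claim~\ref{cl:E}(a), and using induction on $n$, we match them with
\[
(T^x_i\cdots T^x_{n-1})(T^w_{i-1}\cdots T^w_1)\,K_{n-1}(x_1,\dots,x_{n-1};w_2,\dots,w_n),
\]
where the superscripts show the variables acted on. Place the factor involving $x_j/w_k$ in row $j$ and column $k$, and call $1/(1-tx_j/w_k)$ a \emph{pole}. Initially the poles are at the places $(j,j+1)$, with factors $\rho$ to their right. Directly from the definition of $T_j$,
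\[
T^x_j\frac1{1-ux_j}\simeq\frac{\rho(ux_j)}{1-ux_{j+1}},\qquad
T^w_j\frac1{1-u/w_{j+1}}\simeq\frac{\rho(u/w_{j+1})}{1-u/w_j}.
\]
Apply $T^x_{n-1},\dots,T^x_i$ and then $T^w_1,\dots,T^w_{i-1}$. At each stage the factors other than the pole at $(j,j+1)$ are symmetric in the two variables concerned. So $T^x_j$ moves that pole to $(j+1,j+1)$, and $T^w_j$ moves it to $(j,j)$, in both cases leaving a factor $\rho$ behind. The result is the required product.
\end{proof}

\begin{definition}
Cut the positions $1,\dots,n$ into consecutive \emph{blocks}, and give the blocks distinct residues modulo $1$. A \emph{block word} is formed by filling each block with numbers of its residue and then adding $k\epsilon$ to the $k$th entry of each block. Here $\epsilon>0$ is too small to affect any floor, or any comparison between different blocks. A \emph{configuration} $U$ assigns to each block a set of distinct numbers. It is regarded as the block word that decreases in each block. Let $\asc(h)$ count the increasing pairs within blocks, and put
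\[
F_V=\sum_h(-q)^{\asc(h)}E^*_h,
\]
summed over the block words $h$ that arrange the configuration $V$. The operator $\sort$ deletes a term if two of its exponents in one block are equal. Otherwise it arranges the exponents decreasingly in each block and multiplies by the sign of the permutation. Thus $\sort G\simeq0$ when $G$ is symmetric in two variables of one block.
\end{definition}

\begin{claim}\label{cl:sort}
Let $h$ be a block word.
\begin{enumerate}
\item[(a)] If $h$ repeats a number within a block, then $\sort E_h\simeq0$. If $h$ arranges a configuration $U$, then $\sort E_h\simeq(-q)^{\asc(h)}\sort E_U$.
\item[(b)] If $f$ is symmetric within blocks, then $\ct{fGF_V}\simeq\ct{f\sort(G)F_V}$ for every $G$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $i,i+1$ lie in one block, and form $h'$ by exchanging their numbers while leaving the multiples of $\epsilon$ in place. Suppose $h_i<h_{i+1}$, which includes the case of a repeated number. Apply to $h'$ the transpositions that sort $s_ih$. They never exchange these two entries. Each of the two compares with every other entry in the same way in both words, in size and in fractional part. So the same operators are used, and $h'$ is taken to a word covered by Claim~\ref{cl:E}(c). Hence $E_{h'}\simeq E_{s_ih}$, and $E_h\simeq T_iE_{h'}$. The reflected argument shows that $E^*_h\simeq\Tb_iE^*_{h'}$ when $h_i>h_{i+1}$.

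(a) The sum in the definition of $\Tb_i$ is symmetric, so $\sort\Tb_i\simeq-\sort$, and therefore $\sort T_i\simeq-q\sort$. This lets us make each block weakly decreasing, at the cost of a factor $-q$ for each exchange. If a number is repeated, we reach a word with $h'=h$. Then $(1+q)\sort E_h\simeq0$, and we remove the factor $1+q$.

(b) In $F_V$, pair each $h$ having $h_i>h_{i+1}$ with $h'$. Since $\Tb_i-q\simeq T_i-1$, this gives $F_V\simeq(T_i-1)H$ for a signed set $H$. By Claim~\ref{cl:T}(a) and (d), $\ct{fGF_V}\simeq0$ whenever $G$ is symmetric in $z_i,z_{i+1}$. So a term of $G$ may be deleted if these two exponents are equal, and otherwise they may be exchanged at the cost of a sign.
\end{proof}

\begin{definition}
Let $N\ge0$ and $C\subseteq\{1,\dots,N-1\}$. Cut $1,\dots,N$ into runs by joining $k$ to $k+1$ exactly when $k\in C$, and let $e_C$ be the product of the $e_j$ over the run lengths $j$. Put $r_D=\sum_{C\supseteq D}(-1)^{|C\setminus D|}e_C$.
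\end{definition}

\begin{claim}\label{cl:moves}
Let $U,V$ be configurations on the same blocks, regarded as columns of particles, such that the sum of $V$ exceeds that of $U$ by $N$. Then $\ct{r_DE_UF_V}\simeq\sum q^{\dinv}$, summed over the sequences of moves from $U$ to $V$ with descent set $D$.
\end{claim}

\begin{proof}
Apply the factors of $e_C$ to $E_U$ in turn, using Claim~\ref{cl:pieri}. Each factor moves a set $I$ of particles. If a number becomes repeated in a block, the summand cancels by Claim~\ref{cl:sort}. Otherwise, moving the particles of $I$ deepest first is a legal run of moves with decreasing starting depths, and every such run arises once. During this run no particle of $I$ passes another, so the run contributes exactly the exponent $d$ of Claim~\ref{cl:pieri} to dinv. Finally $\ct{E_{U'}F_V}\simeq[U'=V]$ for every configuration $U'$, by Claim~\ref{cl:orth}. So $\ct{e_CE_UF_V}$ is matched with the sequences whose descent set contains $C$. In the sum over $C$, cancel each sequence having a descent outside $D$ by adding its smallest such descent to $C$ or removing it.
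\end{proof}

Now fix a den and use blocks of sizes $g_1,\dots,g_l$. Write $U^0,V^0$ for $U(\lambda),V(\lambda)$ when every $\lambda^i$ is empty. Let $\beta(j)$ be the block containing position $j$, and let $\prod'$ denote a product over the pairs $j<k$ in a common block.

\begin{claim}\label{cl:den}
With $\sort$ acting on the variables $x$,
\begin{equation}\label{eq:cauchy}
\sum_\lambda t^{|\lambda|}\sort\bigl(E_{U(\lambda)}(x)\bigr)F_{V(\lambda)}(w)\simeq
\sort\bigl(x^{\fl{U^0}}L\bigr)\,w^{-\fl{V^0}}\sideset{}{'}\prod(1-qw_j/w_k),
\end{equation}
where
\[
L=\prod_{\beta(k)=\beta(j)+1}\frac1{1-tx_j/w_k}\ \prod_{\beta(k)>\beta(j)+1}\rho(tx_j/w_k).
\]
\end{claim}

\begin{proof}
By Claim~\ref{cl:E}(b) we may add a large integer to all the $\phi_i$, so that $G_i=\fl{\phi_i}\ge\max(g_i,g_{i+1})$. We first prove~\eqref{eq:cauchy} with enlarged blocks. For $0\le i\le l$, block $i$ of $x$ and block $i+1$ of $w$ both have size $G_i$, the index $k$ in the definitions of $U_i$ and $V_{i+1}$ runs up to $G_i$, and $\lambda^i$ may have up to $G_i$ parts.

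Take Claim~\ref{cl:cauchy} with $\theta$ the block word formed from the fractional parts of the $\phi_i$, and apply $\sort$. Put $\delta=\fl{U^0}$, which is $(G_i-1,\dots,1,0)$ on block $i$. By Claim~\ref{cl:sort}(a) the left side becomes $t^{|\delta|}\sum t^{|\lambda|}\sort(E_{U(\lambda)})F_{U(\lambda)}$.

For the right side, consider one pair of blocks of size $G$. Number their variables from $1$ to $G$, and put $y_k=1/w_k$ and
\[
P_{j,r}(\xi)=\prod_{k<j}(1-t\xi y_k)\prod_{k>r}(1-qt\xi y_k),\qquad\text{so that}\qquad
P_{j,r}-P_{j+1,r+1}\simeq t\xi(y_j-qy_{r+1})P_{j,r+1}.
\]
The kernel of Claim~\ref{cl:cauchy} is matched with $L$ times one product $\prod_jP_{j,j}(x_j)$ for each pair of blocks. Since $L$ is symmetric within blocks, under $\sort$ we may subtract from the polynomial in $x_j$ the next polynomial, evaluated at $x_j$, just as with the rows of a determinant. Do this for $j=1,\dots,G-1$, then for $j=1,\dots,G-2$, and so on, each time taking out the factor $t(y_j-qy_{r+1})$. This leaves
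\[
\prod_{j<k}t(y_j-qy_k)\ \prod_jx_j^{G-j}P_{j,G}(x_j).
\]
In the last product the exponent of $x_j$ lies between $G-j$ and $G-1$. So every term except $\prod x_j^{G-j}$ has two equal exponents, and its product with $L$ cancels under $\sort$. The right side is therefore matched with $t^{|\delta|}\sort(x^\delta L)\,w^{-\delta}\prod'(1-qw_j/w_k)$. Divide by $t^{|\delta|}$, and use Claim~\ref{cl:E}(b) to pass from $U(\lambda)$ to $V(\lambda)=U(\lambda)+p$ in the variables $w$. This gives~\eqref{eq:cauchy} for the enlarged blocks.

Next, for $i=0,1,\dots,l$ in turn, shrink block $i$ of $x$ to size $g_i$, one variable at a time. Suppose its current size is $\gamma>g_i$, so that the least number it can contain is $c=\phi_i-\gamma$. By the first inequality in~\eqref{eq:den}, all numbers in the earlier blocks exceed $c$. Keep only the terms in which the last variable of block $i$ has exponent $\fl c$, and erase that variable. In $E_{U(\lambda)}$ this variable has exponent at least $\fl c$ and the other variables of the block have larger exponents, by Claim~\ref{cl:del}. The same is visibly true of $x^{\fl{U^0}}L$. So the operation commutes with $\sort$. On the left, by Claim~\ref{cl:del}, it removes the summands with $\lambda^i_\gamma>0$ and deletes $c$ from $U_i(\lambda)$ in the others. On the right it deletes the factors involving the erased variable. Thus~\eqref{eq:cauchy} persists.

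Finally, for $i=l+1,l,\dots,1$ in turn, shrink block $i$ of $w$ to size $g_i$. If its current size is $\gamma>g_i$, put $c=p+\phi_{i-1}-\gamma$. By the second inequality in~\eqref{eq:den}, all numbers in the later blocks exceed $c$. Keep only the terms in which the last variable of the block has exponent $-\fl c$, and erase it. By the reflection of Claim~\ref{cl:del}, a summand $E^*_h$ of $F_{V(\lambda)}$ survives exactly when $c$ is the last number of the block, where it contributes nothing to $\asc(h)$. So the summands with $\lambda^{i-1}_\gamma>0$ are removed, and $c$ is deleted from $V_i(\lambda)$ in the others. On the right the erased variable occurs in $L$ and in $\prod'$ only to nonpositive powers, so its factors are again deleted.
\end{proof}

\begin{claim}\label{cl:inv}
Let $f$ be a finite signed set of monomials in $z_1,\dots,z_n$, symmetric in every two variables, and let $X$ be a set with statistics $\area$ and $\dinv$. Any signed matching
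\[
\sum_Xq^{\dinv}t^{\area}\simeq\sum_\lambda t^{|\lambda|}\ct{fE_{U(\lambda)}F_{V(\lambda)}}
\]
yields an involution on $X$ that exchanges the two statistics.
\end{claim}

\begin{proof}
In~\eqref{eq:cauchy} put $x=w=z$, multiply by $f\Omega$, and take the terms free of $z$. On the left, Claim~\ref{cl:sort}(b) removes $\sort$. On the right, the factors $1-qz_j/z_k$ cancel the denominators of $\Omega$ within blocks. Each monomial in $x$ is then multiplied by $z^{-\fl{V^0}}\prod'(1-z_j/z_k)$ and by sets symmetric within blocks. Up to a monomial whose exponents are constant on blocks, the former is $\prod'(1/z_j-1/z_k)$. Exchanging two adjacent variables of a block reverses the signs of its terms, so $\sort$ may be removed on the right as well. Hence $X$ is matched with the set $\R$ of terms free of $z$ in\[
f\ \prod_jz_j^{-b_{\beta(j)}}\prod_{j<k}(1-z_j/z_k)
\prod_{\beta(j)<\beta(k)}\frac1{(1-qz_j/z_k)(1-tz_j/z_k)}
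\prod_{\beta(j)+1<\beta(k)}(1-qtz_j/z_k).
\]
This matching is a weight-preserving bijection $\psi:X\sqcup\R^-\to\R^+$.

A term of $\R$ chooses two exponents for each pair with $\beta(j)<\beta(k)$, one from each geometric series. Let $\tau$ exchange these two exponents for every pair. It is a sign-preserving involution on $\R$ that exchanges $q$ and $t$ in weights. We finish as in~\cite{Hawkes}. The map $\sigma=\psi^{-1}\tau\psi$ is an involution on $X\sqcup\R^-$ that also exchanges $q$ and $t$. Starting in $X$, apply $\sigma$; while the result is in $\R^-$, apply $\tau$ and then $\sigma$. Both maps are injective and only finitely many terms have the two weights involved, so the walk returns to $X$. It has odd length, so it exchanges area and dinv. Starting from its endpoint retraces it, so the resulting map is an involution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:den}]
For each descent set $D$, apply Claim~\ref{cl:inv} with $f=r_D$ and the matching of Claim~\ref{cl:moves}.
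\end{proof}

\begin{claim}\label{cl:one}
Suppose that each column holds one particle. For a sequence of moves, let $P$ count the pairs consisting of a move, say from $c$ to $c+1$, and a depth in $(c,c+1)$ visited at any time by the particle in a specified column of larger index. Let $\inv$ count the pairs of moves that start less than $1$ apart in depth, the deeper being made first. Then $\dinv=P-\inv$.
\end{claim}

\begin{proof}
A pair counted by $P$ contributes to dinv unless the second particle arrives at that depth later or has already left it. In the first case its arriving move starts in $(c-1,c)$ and is made later. In the second its departing move starts in $(c,c+1)$ and is made earlier. Each pair counted by $\inv$ arises in this way exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}]
Put $l=\fl{s/p}+1$, and let column $i$ be the line $x=l-i$. Take all $g_i=1$ and $\phi_0=1+s-pl<1$, and for $i\ge1$ let $\phi_i-1$ be the fractional part of $s-p(l-i)$. This is a den. Its labelled nests are the labelled paths: the particle in each column travels down the vertical run on that line, and the labels give the order of the moves. Area and descent set agree, and $\inv$ is the subtracted term in Definition~\ref{def:line}. By Claim~\ref{cl:one} it remains to identify $P$ with the first term.

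Fix a south step from depth $c$ to $c+1$. An earlier east step shares a line of slope $-p$ with it exactly when that step either starts at a depth in $(c,c+1)$ or crosses depth $c+1$. The path begins at depth less than $1$. So, before our step, it crosses depth $c+1$ equally often by east steps and by south steps, and these south steps are the ones starting in $(c,c+1)$. The east steps in question are therefore as many as the earlier vertices of depth in $(c,c+1)$, which is the contribution of our step to $P$. Now apply Theorem~\ref{th:den}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trap}]
The path will be traced by a hole in a stack of particles. Assume $n\ge\kappa m$, since otherwise there are no paths. Take $l=m+1$, $p=-\kappa$, $\phi_0=n+1+\kappa$, and
\[
\phi_i=n-\kappa(i-1),\qquad g_i=n-\lceil\kappa(i-1)\rceil\qquad(1\le i\le l).
\]
Then $b_1=1$ and $b_i=0$ for $i>1$. Each $\phi_i-g_i$ lies in $[0,1)$, and each $\phi_{i-1}-g_i$ lies in $(\kappa,\kappa+1]$, so~\eqref{eq:den} holds.

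Moves can lead from $U(\lambda)$ to $V(\lambda)$ exactly when $(1^n)\supseteq\lambda^1\supseteq\dots\supseteq\lambda^m$. Write $\lambda^i=(1^{n-y_i})$. The bound on the number of parts says that $y_i\ge\kappa i$. So the $y_i$ are the heights of the east steps of an arbitrary trapezoidal path, and $|\lambda|=A$. Identify depth in column $i$ with level on the line $x=i-1$, and put $y_0=0$ and $y_l=n$. Then $U_i(\lambda)$ consists of the lattice points on this line of nonnegative level and height at most $n$, except the one of height $y_i$. The set $V_i(\lambda)$ omits height $y_{i-1}$ instead. Thus the moves are the north steps of the path, and the particles that never move are the points off the path.

Each path has exactly one sequence of moves with descent set $\{1,\dots,n-1\}$, namely deepest first. Its dinv counts the pairs $(\nu,Q)$, where $\nu$ is a north step and $Q$ is a lattice point of $[0,m]\times[0,n]$ that is off the path, strictly to the right of $\nu$, and at a level crossed by $\nu$. By Theorem~\ref{th:den} it suffices to show that this number is $B$.

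First consider points $Q$ below the path. Given $\nu$ and a later east step $e$, there is one lattice point $Q$ at a level crossed by $\nu$ on the vertical line through the end of $e$. It is below the path exactly when $e$ ends at a higher level than $\nu$. So these points account for the pairs counted by $B$ in which the north step comes first.

Now let $Q$ be above the path. The path starts at a lower level than $Q$, and it reaches the vertical line through $Q$ at a lower level. Up to that moment it crosses the level of $Q$ equally often by north steps and by east steps. We may therefore count instead the pairs $(e,Q)$ in which $e$ is an east step that crosses the level of $Q$ and ends weakly to the left of $Q$. For a given $e$, there is one lattice point satisfying these two conditions at each height greater than that of $e$, and there are no others. The heights up to $n$ correspond to the north steps $\nu$ after $e$, by taking the height of the end of $\nu$. The point $Q$ is above the path exactly when it is strictly to the left of $\nu$, that is, when $\nu$ ends at a lower level than $e$. This accounts for the remaining pairs counted by $B$.
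\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:k}]
Choose an irrational $\eta$ with $0<n\eta<1$. Take the den with $l=n$, $p=a-\eta$, all $g_i=1$, and $\phi_i=1-i\eta$. Writing $\lambda^i=(r_{i+1})$, we have $|\lambda|=\sum r_i$, and the particle in column $i$ has depths
\[
U_i=r_{i+1}-i\eta,\qquad V_i=r_i+a-i\eta.
\]
Let $f$ be the product of $e_m(1/z_1,\dots,1/z_n)$ and $r_\varnothing$, the latter formed with $N=na+m$. Here $F_V=E^*_V$, and the reflection of Claim~\ref{cl:pieri} gives
\[
e_m(1/z_1,\dots,1/z_n)\,E^*_V\simeq\sum_{|I|=m}q^{\#\{i<j\,:\,i\notin I,\ j\in I,\ r_i=r_j\}}E^*_{V+1_I}.
\]
With $k=a+1_I$, the exponent is the second term in the definition of dinv. There is a sequence of moves without descents from $U$ to $V+1_I$ exactly when $r_{i+1}\le r_i+k_i$ for all $i$. It is then unique and has $\inv=0$. By Claims~\ref{cl:moves} and~\ref{cl:one} it contributes $q^P$, where
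\[
P=\#\{(i,j,c):i<j,\ r_{i+1}<c\le r_i+k_i,\ r_{j+1}\le c\le r_j+k_j\}.
\]
For fixed $i$ and $c>r_{i+1}$, replacing the condition $r_{j+1}\le c$ by $r_j\le c$ changes the number of $j$ by
\[
\sum_{j>i}\bigl([r_j\le c]-[r_{j+1}\le c]\bigr)=[r_{i+1}\le c]-[r_{n+1}\le c]=0.
\]
So $P$ is the first term in the definition of dinv, and Claim~\ref{cl:inv} applies.
\end{proof}

\section*{Acknowledgements}
The algebraic outline of the proof of Theorem~\ref{th:den} is due to Blasiak, Haiman, Morse, Pun and Seelinger~\cite{Line,Dens}. The $T_i$ are Demazure--Lusztig operators, and the $E_h$ are their twisted nonsymmetric Hall--Littlewood polynomials in a different indexing. Claims~\ref{cl:E}(b), \ref{cl:pieri}, \ref{cl:orth}, \ref{cl:cauchy} and~\ref{cl:den} are bijective forms of their winding, Pieri, orthogonality and Cauchy identities. The set $\R$ comes from their raising operator series, which for a single path goes back to Negu\c t~\cite{Negut}. The use of signed matchings and the final walk in Claim~\ref{cl:inv} follow Hawkes~\cite{Hawkes}. The row reduction in Claim~\ref{cl:den} is a standard determinant evaluation, cf.~\cite{Kratt}. Bijective division by geometric series is discussed in~\cite{Loehr}, which treats the related symmetry of Macdonald polynomials. None of these results is assumed in the proofs above.

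\end{document}
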